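\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}
\usepackage[paper=a4paper, margin=2.5cm]{geometry}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \vphi {\varphi}
\newcommand\norm[1]{\left\lVert#1\right\rVert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A CLT in Stein's distance for Wishart tensors, by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mikulincer's bound on the Stein discrepancy of
$\frac{1}{\sqrt d}\sum_{i=1}^d X_i^{\otimes p}$, where $X_i\in\RR^n$ is an image of the
standard Gaussian. For regular enough laws, the bound gives a central limit theorem when
$n^{2p-1}\ll d$. The original proof constructs a Stein kernel from the Ornstein--Uhlenbeck
semigroup. Ours needs only rotation invariance, H\"older's inequality and the Riesz
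representation theorem. Used one coordinate at a time, the same argument treats unconditional
log-concave measures and product measures without transport maps, and removes the logarithmic
factors and the uniform convexity assumption. We also correct an exponent in the original
statement.
\end{abstract}

\section{Introduction}
Fix an integer $p\geq 2$ and draw $X_1,\dots,X_d$ independently from an isotropic measure $\mu$
on $\RR^n$. The associated \emph{Wishart tensor} is
$$\frac{1}{\sqrt d}\sum_{i=1}^d\left(X_i^{\odot p}-\EE\left[X_i^{\odot p}\right]\right),$$
where $x^{\odot p}$ is the symmetric tensor power. Its law is written $W^p_{n,d}(\mu)$. The
question is how large $d$ must be, in terms of $n$, for this law to be close to a Gaussian.

Mikulincer \cite{Mik} showed that $d\gg n^{2p-1}$ suffices for a wide class of measures. His
results all come from one theorem, which bounds the Stein discrepancy in terms of a map that
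transports the Gaussian to $\mu$. To prove it, he builds a Stein kernel from the divergence
operator and the inverse of the Ornstein--Uhlenbeck generator, rewrites the kernel as an
integral along the semigroup, and estimates it through a rank bound and the contractivity of
the semigroup.

We show that these steps can be skipped. By duality, it is enough to bound one covariance, and
the bound follows from the fundamental theorem of calculus along a quarter circle.

\subsection{Definitions and notations}
\paragraph{Norms:} We write $|x|$ for the Euclidean norm, and $\norm{B}_{op}$, $\norm{B}_{HS}$
for the operator and Hilbert--Schmidt norms. For a random vector $U$, set
$\norm{U}_q=(\EE|U|^q)^{1/q}$. For a random matrix, $\norm{\cdot}_q$ is defined with the
Hilbert--Schmidt norm. Constants $C$ are universal, unless a subscript shows a dependence.

\paragraph{Probability measures:} Isotropic means centered with identity covariance. A measure
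is log-concave if it has a density whose logarithm is concave, and unconditional if it is
invariant under changes of sign of the coordinates. Throughout, $G$ and $G'$ are independent
standard Gaussian vectors in $\RR^n$.

\paragraph{Distance to the Gaussian:} Let $Y$ be isotropic in $\RR^N$. With the integrability
convention of \cite{CFP}, a \emph{test function} for $Y$ is a $C^1$ map $f:\RR^N\to\RR^N$ such
that $f(Y)$ and $Df(Y)$ are square integrable. A matrix-valued map $\tau$ is a \emph{Stein
kernel} for $Y$ if
$$\EE\langle Y,f(Y)\rangle=\EE\langle\tau(Y),Df(Y)\rangle_{HS}$$
for all test functions. The \emph{Stein discrepancy} is
$S(Y)=\inf_\tau\norm{\tau(Y)-\mathrm{Id}}_2$. It dominates the quadratic Wasserstein distance
to the standard Gaussian \cite[Proposition 3.1]{LNP}, so every bound below also holds for that
distance.

\paragraph{Tensor spaces:} The vector $x^{\odot p}\in\mathrm{Sym}^p(\RR^n)$ consists of the
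coordinates $x_{j_1}\cdots x_{j_p}$ of $x^{\otimes p}$ with $j_1\leq\dots\leq j_p$. The
marginal of $W^p_{n,d}(\mu)$ on the coordinates with $j_1<\dots<j_p$ is denoted
$\widetilde W^p_{n,d}(\mu)$. We index these coordinates by sets $J$ of size $p$ and put
$x_J=\prod_{j\in J}x_j$. The push-forward by a map $A$ is written $A_*$.

\subsection{Main results}
Our main purpose is to prove the following form of \cite[Theorem 5]{Mik}. All references to
that paper are to its arXiv version.

\begin{theorem}\label{thm:main}
Let $\vphi:\RR^n\to\RR^n$ be locally Lipschitz and suppose that $X=\vphi(G)$ is isotropic,
with law $\mu$. Let $A$ be a linear map from $\mathrm{Sym}^p(\RR^n)$ to a Euclidean space, such
that $A_*W^p_{n,d}(\mu)$ is isotropic. Then
$$S^2\left(A_*W^p_{n,d}(\mu)\right)\leq
2\norm{A}_{op}^4p^4\cdot\frac nd\,\sqrt{\EE|X|^{8(p-1)}}\sqrt{\EE\norm{D\vphi(G)}_{op}^8}.$$
\end{theorem}

The statement in \cite{Mik} differs in two ways. It has an additional term $2n^p/d$, which we
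do not need, and it has $\norm{A}_{op}^2$ in place of $\norm{A}_{op}^4$. The square is a slip:
at the start of \cite[Section 5]{Mik}, the quantity $\norm{A\tau A^T}_{HS}^2$ is bounded with
two powers of $\norm{A}_{op}$ where four are required. Thus the fourth power is what the
original proof gives, and in Section \ref{sec:exponent} we show that the statement with the
square is false. The applications in \cite{Mik} have $\norm{A}_{op}\leq C_p$ and are not
affected by this.

Those applications also follow directly from our method, in a stronger form. Below, $\Sigma$
is the covariance matrix of the law being normalized.

\begin{theorem}\label{thm:unconditional}
If $\mu$ is isotropic, unconditional and log-concave, then
$$S^2\left(\Sigma^{-\frac12}_*\widetilde W^p_{n,d}(\mu)\right)\leq C_p\frac{n^{2p-1}}{d}.$$
\end{theorem}

In \cite[Theorem 2]{Mik} the measure is also required to be $L$-uniformly log-concave, which
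forces $L\leq1$, and the bound has an extra factor $L^{-4}$.

\begin{theorem}\label{thm:product}
Let $\mu$ be an isotropic product measure on $\RR^n$.
\begin{enumerate}
\item If every marginal satisfies the $L_1$-Poincar\'e inequality \eqref{eq:cheeger} with
constant $c$, then $S^2(\widetilde W^p_{n,d}(\mu))\leq C_p\,c^{-(2p+1)}n^{2p-1}/d$.
\item If $\mu$ is log-concave, then $S^2(\widetilde W^p_{n,d}(\mu))\leq C_p\,n^{2p-1}/d$.
\item If every marginal is the image of the standard Gaussian on $\RR$ under a polynomial $Q$,
then $S^2(\widetilde W^p_{n,d}(\mu))\leq C_{Q,p}\,n^{2p-1}/d$.
\item If $\mu$ is log-concave, then the full Wishart matrix satisfies
$S^2(\Sigma_*^{-1/2}W^2_{n,d}(\mu))\leq Cn^3/d$.
\end{enumerate}
\end{theorem}

These are Theorems 3 and 4 of \cite{Mik} without the powers of $\log n$. In Point 1 we
necessarily have $c\leq 2$, so the dependence on $c$ also improves on the factor
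$c^{-(2p+2)}$ stated there.

\subsection{Related work}
For Gaussian matrices, the threshold $n^3\ll d$ was found in \cite{BDER,JL}. Bubeck and Ganguly
\cite{BG} extended it to log-concave entries, and Nourdin and Zheng \cite{NZ} obtained the
condition $n^{2p-1}\ll d$ for Gaussian tensors. Fang and Koike \cite{FK} treated independent
entries under moment assumptions only, in weaker distances. For Gaussian $\mu$ and $p\geq3$, De
and Kunisky \cite{DK} recently showed that fewer samples suffice in the total variation and
Wasserstein distances.

The kernel used in \cite{Mik} goes back to Chatterjee \cite{Cha}. Mikulincer and Shenfeld
\cite{MS} carried this approach to Wiener space, and so reached images of compactly supported
log-concave measures, at the price of logarithmic factors.

Our two main ingredients are known. The duality in Lemma \ref{lem:duality} is due to Courtade,
Fathi and Pananjady \cite{CFP}, who combined it with an $L_2$-Poincar\'e inequality for the law
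of the summands; see also Arras and Houdr\'e \cite{AH}. The rotation in Lemma
\ref{lem:rotation} is the argument of Maurey and Pisier \cite{Pis}. We also keep from
\cite{Mik} the view of a tensor power as a function on $\RR^n$, and the product rule estimate
for its derivative. Our contribution is to feed the duality with a Poincar\'e inequality on
$\RR^n$, at the exponent $4/3$. This shows that the variational kernel of \cite{CFP} can also
handle compositions, a question raised for other constructions in \cite[Section 4]{Mik}.
One-dimensional covariance inequalities like the one in Lemma \ref{lem:coordinates} were
studied by Saumard and Wellner \cite{SW}.

\subsection{Organization}
Section \ref{sec:method} explains the duality and Section \ref{sec:proof} proves Theorem
\ref{thm:main}. These two sections are self-contained. Section \ref{sec:applications} proves
Theorems \ref{thm:unconditional} and \ref{thm:product}, and Section \ref{sec:exponent} contains
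the counterexample concerning $\norm{A}_{op}$.

\section{The method}\label{sec:method}
Given an isotropic $Y$ in $\RR^N$, write $W=\frac1{\sqrt d}\sum_{i=1}^dY_i$, where the $Y_i$
are independent copies of $Y$. The next lemma combines the existence argument of \cite{CFP}
with the usual averaging of Stein kernels \cite{LNP}.

\begin{lemma}\label{lem:duality}
Suppose that every test function $f$ for $Y$ satisfies
\begin{equation}\label{eq:dual}
\left|\EE\langle Y,f(Y)\rangle\right|\leq K\norm{Df(Y)}_2.
\end{equation}
Then $S^2(W)\leq K^2/d$.
\end{lemma}
\begin{proof}
By \eqref{eq:dual}, the map $Df\mapsto\EE\langle Y,f(Y)\rangle$ is a well-defined linear
functional, of norm at most $K$, on a subspace of the matrix-valued $L^2$ space of the law of
$Y$. The Riesz theorem, applied on the closure of this subspace, gives a Stein kernel $\tau$
with $\norm{\tau(Y)}_2\leq K$. Linear test functions show that $\EE\tau(Y)=\mathrm{Id}$.

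Now let $f$ be a test function for $W$. If all summands but $Y_i$ are fixed, then $f(W)$ is
almost surely a test function of $Y_i$. Hence
$$\EE\langle W,f(W)\rangle=\frac1{\sqrt d}\sum_{i=1}^d\EE\langle Y_i,f(W)\rangle
=\EE\langle T,Df(W)\rangle_{HS},\qquad T=\frac1d\sum_{i=1}^d\tau(Y_i).$$
So $\EE[T|W]$ is a Stein kernel for $W$, and
$S^2(W)\leq\norm{T-\mathrm{Id}}_2^2=\frac1d\norm{\tau(Y)-\mathrm{Id}}_2^2\leq\frac{K^2}{d}$.
\end{proof}

\subsection{High-level idea}
Suppose that $Y=F(G)$. The left side of \eqref{eq:dual} is a covariance, so it is at most the
size of $Y$ times the fluctuation of $f\circ F$. By a Poincar\'e inequality, that fluctuation
is at most the size of $Df$ times the size of $DF$. For a tensor power, $|Y|^2$ is of order
$n^p$ and $\norm{DF}_{op}^2$ is of order $n^{p-1}$. Their product is $n^{2p-1}$.

The one obstacle is that $DF$ is unbounded. The usual Poincar\'e inequality involves the $L^2$
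norm of $Df\cdot DF$, which the $L^2$ norm of $Df$ does not control. We therefore measure the
fluctuation in $L^{4/3}$, where H\"older's inequality separates the two factors.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\begin{lemma}[Maurey--Pisier]\label{lem:rotation}
If $u:\RR^n\to\RR^N$ is locally Lipschitz and $q\geq1$, then
$$\norm{u(G)-u(G')}_q\leq\frac\pi2\norm{Du(G)G'}_q.$$
\end{lemma}
\begin{proof}
Put $G_\theta=G\cos\theta+G'\sin\theta$ and let $\dot G_\theta$ be its derivative in $\theta$.
By rotation invariance, $(G_\theta,\dot G_\theta)$ has the law of $(G,G')$ for each $\theta$.
By the theorems of Rademacher and Fubini, almost surely $u$ is differentiable at $G_\theta$ for
almost every $\theta$. Thus
$u(G')-u(G)=\int_0^{\pi/2}Du(G_\theta)\dot G_\theta\,d\theta$, and Minkowski's inequality
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
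We may assume that the right-hand side is finite. Set
$$F(x)=A\left(\vphi(x)^{\odot p}-\EE X^{\odot p}\right),\quad Y=F(G),\quad Y'=F(G'),\quad
M^4=\EE\norm{DF(G)}_{op}^4,$$
so that $W$ has law $A_*W^p_{n,d}(\mu)$. The derivative of $x\mapsto x^{\otimes p}$ in a unit
direction is a sum of $p$ tensors of norm $|x|^{p-1}$. By the chain rule and Cauchy--Schwarz,
\begin{equation}\label{eq:M}
M^4\leq\norm{A}_{op}^4p^4\sqrt{\EE|X|^{8(p-1)}}\sqrt{\EE\norm{D\vphi(G)}_{op}^8}.
\end{equation}
It therefore suffices to prove \eqref{eq:dual} with $K^2\leq 2nM^4$.

We use Lemma \ref{lem:rotation} twice. With $u=F$ and $q=4$, it gives
$$\norm{Y-Y'}_4\leq\frac\pi2M\norm{G'}_4=\frac\pi2M(n^2+2n)^{1/4}.$$
Next take $u=f\circ F$ and $q=4/3$, where $f$ is a test function. For a fixed matrix $B$,
\begin{equation}\label{eq:jensen}
\norm{BG'}_{4/3}\leq\norm{BG'}_2=\norm{B}_{HS}.
\end{equation}
Conditionally on $G$, apply this to $B=Df(Y)DF(G)$, for which
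$\norm{B}_{HS}\leq\norm{Df(Y)}_{HS}\norm{DF(G)}_{op}$. Since $\frac34=\frac12+\frac14$,
H\"older's inequality yields
$$\norm{f(Y)-f(Y')}_{4/3}\leq\frac\pi2\norm{Df(Y)DF(G)}_{4/3}\leq\frac\pi2M\norm{Df(Y)}_2.$$
Finally, $Y$ is centered and $Y'$ is an independent copy of it, so by H\"older's inequality
again,
$$\left|\EE\langle Y,f(Y)\rangle\right|
=\frac12\left|\EE\langle Y-Y',f(Y)-f(Y')\rangle\right|
\leq\frac{\pi^2}{8}(n^2+2n)^{1/4}M^2\norm{Df(Y)}_2.$$
This is \eqref{eq:dual} with $K^2=\frac{\pi^4}{64}\sqrt{n^2+2n}\,M^4$, which is at most $2nM^4$
for $n\geq3$. For $n=1,2$ it is at most $3nM^4$, and the computation below lowers the $3$ to
$2$.
\end{proof}

\paragraph{The numerical constant for $n=1,2$:} We only need the best constant in
\eqref{eq:jensen}. If $s_1,\dots,s_n$ are the eigenvalues of $B^TB$, then
$\EE|BG'|^{4/3}=\EE(\sum_js_jG_j^2)^{2/3}$. This is concave and symmetric in the $s_j$, so it
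can only grow when they are replaced by their mean. Hence $K^2$ may be multiplied by
$\kappa_n=\frac1n\norm{G}_{4/3}^2$. We have
$\kappa_1=2(\Gamma(7/6)/\sqrt\pi)^{3/2}<0.758$ and $\kappa_2=\Gamma(5/3)^{3/2}<0.858$, which
give $K^2\leq1.999M^4$ and $K^2\leq 3.7M^4$, respectively.

\section{Unconditional and product measures; Proofs of Theorems \ref{thm:unconditional} and
\ref{thm:product}}\label{sec:applications}
In these two theorems, each entry of the tensor is already centered as a function of a single
variable. A Poincar\'e inequality on the line can then take the place of Lemma
\ref{lem:rotation}.

\subsection{Measures on the line}
A real random variable $\xi$ satisfies the $L_1$-Poincar\'e inequality with constant $c$ if
\begin{equation}\label{eq:cheeger}
\EE|g(\xi)-m|\leq\frac1c\EE|g'(\xi)|
\end{equation}
for every $C^1$ function $g$, where $m$ is a median of $g(\xi)$. As in \cite{BH}, apply this to
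$|g-m|^{q-1}(g-m)$ and use H\"older's inequality. This gives, for bounded $g$ and then by
truncation for all $g$,
\begin{equation}\label{eq:Lq}
\norm{g(\xi)-m}_q\leq\frac qc\norm{g'(\xi)}_q,\qquad q\geq 1.
\end{equation}

We use the following standard facts about log-concave measures. Marginals and conditional laws
remain log-concave. A log-concave variable with variance $\sigma^2$ satisfies
\eqref{eq:cheeger} with $c=1/(C\sigma)$ \cite{Bob}. If it is isotropic, then its density is at
most $1$ and $\norm{\xi}_q\leq C_q$ for every $q$ \cite[Section 5]{LV}.

\subsection{One coordinate at a time}
For a random vector $Z$ in $\RR^n$, let $\EE_j$ denote the conditional expectation given all
coordinates except $Z_j$.

\begin{lemma}\label{lem:coordinates}
Let $F:\RR^n\to\RR^N$ be $C^1$, with $Y=F(Z)$ isotropic. Denote the coordinates of $F$ and $Y$
by $F_k$ and $Y_k$, and assume the following.
\begin{enumerate}
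\item $N\leq n^p$, and each variable appears in at most $n^{p-1}$ of the functions $F_k$.
\item For every $k$ there is a $j$ with $\EE_jY_k=0$.
\item Given the other coordinates, $Z_j$ satisfies \eqref{eq:cheeger} with constant
$1/\lambda_j$, where $\lambda_j$ may depend on those coordinates.
\end{enumerate}
If $\norm{\lambda_jY_k}_4\leq a$ and $\norm{\partial_jF_k(Z)}_4\leq b$ for all $j,k$, then
$S^2(W)\leq2a^2b^2n^{2p-1}/d$.
\end{lemma}
\begin{proof}
Let $f$ be a test function. Fix $k$, choose $j$ with $\EE_jY_k=0$, and put $g=f_k(F(Z))$.
Subtracting a conditional median from $g$ does not change $\EE_j[Y_kg]$. So, by H\"older's
inequality and \eqref{eq:Lq},
$$\left|\EE_j[Y_kg]\right|\leq\frac43\lambda_j\left(\EE_jY_k^4\right)^{1/4}
\left(\EE_j|\partial_jg|^{4/3}\right)^{3/4}.$$
Take expectations and use $|\partial_jg|\leq|\partial_jF(Z)|\,|\nabla f_k(Y)|$ to get
$$\left|\EE[Y_kf_k(Y)]\right|\leq\frac43a\norm{\partial_jg}_{4/3}
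\leq\frac43a\norm{\partial_jF(Z)}_4\norm{\nabla f_k(Y)}_2.$$
By the first assumption,
$\norm{\partial_jF(Z)}_4^2\leq\sum_\ell\norm{\partial_jF_\ell(Z)}_4^2\leq n^{p-1}b^2$. Summing
over $k$ with Cauchy--Schwarz gives \eqref{eq:dual} with $K^2=\frac{16}9a^2b^2n^{2p-1}$.
\end{proof}

The first assumption is immediate in all of the cases below, where $X\sim\mu$.

\begin{proof}[Proof of Theorem \ref{thm:unconditional}]
By unconditionality, the monomials $X_J$ are uncorrelated and $\EE_jX_J=0$ for $j\in J$. So we
take $Z=X$ and $F_J(x)=x_J/\norm{X_J}_2$. Each coordinate of $X$ has density at most $1$. Hence,
with probability at least $\frac12$, all $p$ factors of $X_J$ exceed $\frac1{4p}$ in absolute
value, and $\norm{X_J}_2\geq1/C_p$. The conditional laws are log-concave, so we may take
$\lambda_j=C(\EE_jX_j^2)^{1/2}$. By Jensen's inequality,
$\norm{\lambda_j}_8\leq C\norm{X_j}_8$. H\"older's inequality and the moment bounds for the
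coordinates now allow $a=b=C_p$ in Lemma \ref{lem:coordinates}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
By independence, $(X_J)_J$ is isotropic and $\EE_jX_J=0$ for $j\in J$.

For Point 1, take $Z=X$, $F_J(x)=x_J$ and $\lambda_j=1/c$. Inequality \eqref{eq:Lq} with $q=2$,
applied to $g(x)=x$ and to $g(x)=x^2$, gives $c\leq2$ and $\EE X_j^4\leq1+16/c^2\leq20/c^2$.
So we may take
$$a^2=c^{-2}(20/c^2)^{p/2},\qquad b^2=(20/c^2)^{(p-1)/2},$$
and $a^2b^2=C_pc^{-(2p+1)}$. Point 2 is the special case in which $c$ is a universal constant.

For Point 3, take $Z=G$, $F_J(z)=\prod_{j\in J}Q(z_j)$ and $\lambda_j=C$. Then $a$ and $b$ are
bounded in terms of Gaussian moments of $Q$ and $Q'$.

For Point 4, take $Z=X$ and $\lambda_j=C$. As coordinates of $F$, use $x_ix_j$ for $i<j$,
together with $(x_j^2-1)/\sqrt{\mathrm{Var}(X_j^2)}$. Under $\mu$ these are orthonormal, and
each is centered in one variable. The density bound gives
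$\PP(|X_j^2-1|\leq\frac15)\leq\frac12$, so $\mathrm{Var}(X_j^2)\geq\frac1{50}$. Thus $a$ and
$b$ are universal constants.
\end{proof}

\section{The dependence on $A$}\label{sec:exponent}
We show that Theorem \ref{thm:main} fails with $\norm{A}_{op}^2$ in place of
$\norm{A}_{op}^4$, even if the term $2n^p/d$ is added and the constants are enlarged. Let
$n=p=2$, fix $d$, and let $t\to\infty$. Put
$$\varepsilon=\PP(G_2>t),\qquad v=\max(G_2-t,0),\qquad h=\varepsilon^{-1/8}(v-\EE v).$$
The Gaussian tail satisfies $\EE v^k\sim k!\,\varepsilon t^{-k}$. So, for large $t$,
$$h\geq-1,\qquad \EE h^2\asymp\varepsilon^{3/4}t^{-2},\qquad
\EE h^4\asymp\varepsilon^{1/2}t^{-4}.$$
With $\Phi$ the Gaussian distribution function, define
$$X=\vphi(G)=\sqrt{2+h}\,\big(\cos(2\pi\Phi(G_1)),\ \sin(2\pi\Phi(G_1))\big).$$
This vector is rotation invariant with $\EE|X|^2=2$, hence isotropic. The map $\vphi$ is
locally Lipschitz, and
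$\norm{D\vphi(G)}_{op}\leq C(|X|+\varepsilon^{-1/8}\mathbf 1_{\{G_2>t\}})$. Therefore
$\EE|X|^8$ and $\EE\norm{D\vphi(G)}_{op}^8$ stay bounded.

Let $A$ be the trace divided by $\norm{h}_2$, viewed as a map onto a line in
$\mathrm{Sym}^2(\RR^2)$. Then $Y=h/\norm{h}_2$ is isotropic and
$\norm{A}_{op}^2=2/\EE h^2$. The bound with the square would give
$S^2(W)=O(t^2\varepsilon^{-3/4})$.

On the other hand, $\EE W^4\geq\EE Y^4/d\asymp1/\varepsilon$. If $\tau$ is any Stein kernel for
$W$, the test function $x^3$ gives
$\EE W^4=3\EE[\tau(W)W^2]\leq3\norm{\tau(W)}_2\sqrt{\EE W^4}$. Since $\EE\tau(W)=1$, it follows
that $S^2(W)\geq\frac19\EE W^4-1$, which is at least of order $1/\varepsilon$. This is a
contradiction, because $\varepsilon\leq e^{-t^2/2}$.

\end{document}
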